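\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\low}{low}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Waterfalls in the Cohomology River}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the top Chern class of a vector bundle $\sF$ on $\PP^n$ annihilates all the groups $H^q(\sF\otimes\Omega^p)$. It follows that the rank $r$ of a bundle limits how steeply its cohomology can fall. In characteristic zero the Koszul spectral sequence of $\sF(t)$ has $E_{r+1}=0$ for all but at most $r$ twists $t$, however large $n$ may be.

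As applications we show that the regularity indices of a stable bundle of rank two are strictly decreasing, and we determine the minimal free resolutions of its intermediate cohomology modules from its monads.
\end{abstract}

\section{Introduction}

If we know that a vector bundle on $\PP^n$ has small rank, what can we say about the shape of its cohomology table? Eisenbud and Schreyer \cite{ES1} determined all cohomology tables up to rational multiples, but passing to a multiple forgets the rank. In \cite{ES2} they pictured the nonzero entries of a table as a river, descending from $H^n$ on the left to $H^0$ on the right, and studied its banks. In high rank a bank can follow any Young diagram, and so the river can drop by any number of rows in a single step.

In this paper we show that the river of a bundle of rank $r$ drops by at most $r-1$ rows at a time, except at twists where the top Chern class vanishes. The bound applies to every entry of the table, and it is attained (Example~\ref{examples}). It comes from a degeneration theorem for the Koszul spectral sequence.

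The reason is easy to see for a section. A section of $\sF$ is zero on its own zero locus, and when that locus has the expected codimension its class is $c_r(\sF)$. So $c_r(\sF)$ annihilates the section. A higher cohomology class has no zero locus, but we will see that $c_r(\sF)$ annihilates it all the same. The substitute for the zero locus is the Cayley--Hamilton identity for the Atiyah class, described in \S\ref{sec:atiyah}.

Most earlier restrictions that the rank places on cohomology concern whole modules $H^i_*\sF=\bigoplus_tH^i\sF(t)$. Extending the criterion of Horrocks \cite{Ho}, Evans and Griffith \cite{EG} proved that $\sF$ splits if $H^i_*\sF=0$ for $0<i<r$. Mohan Kumar, Peterson and Rao \cite{KPR} reached the same conclusion when $r\le n-2$ and $H^i_*\sF=0$ for $1<i<n-1$, and Malaspina and Rao \cite{MR} excluded further patterns in rank two. For rank two on $\PP^3$ there are also results about individual twists, such as that of Chiantini and Valabrega \cite{CV}. Our results concern individual twists in every rank, dimension and cohomological degree. They do not contain the theorems just quoted, which need no hypothesis on Chern classes. Nor do they decide whether indecomposable bundles of small rank exist \cite{Ha}; they describe what the cohomology of such a bundle must look like.

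The most interesting case is rank two. Here the degeneration says that the syzygies of consecutive cohomology modules are linked by exact sequences. This carries Rao's description \cite{Rao} of the resolution of $H^1_*\sF$ on $\PP^3$ over to every intermediate cohomology module of a stable bundle on any $\PP^n$. This application occupies \S\ref{sec:two}.

We now describe the exceptional twists and state the results.

\subsection{Critical Twists}

Let $\KK$ be a field, let $\PP^n=\PP^n_\KK$, and set $W=H^0\sO(1)$ and $S=\operatorname{Sym}W$. Throughout, $\sF$ is a vector bundle on $\PP^n$ of rank $r$, with $1\le r\le n$. We regard its Chern classes as integers, and we call an integer $t$ a \emph{critical twist} of $\sF$ if
$$
c_r(\sF(t))=t^r+c_1(\sF)t^{r-1}+\cdots+c_r(\sF)
$$
is zero in $\KK$. In characteristic zero there are at most $r$ critical twists. A stable bundle of rank two in characteristic zero has none, because it satisfies $c_1^2<4c_2$ (Schwarzenberger and Barth; see \cite{Ba}).

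As in \cite{ES2}, the cohomology table of $\sF$ has the entry $h^i\sF(t)$ in row $i$ and column $i+t$, with the rows numbered from the bottom. For $0\le k\le n-1$ the regularity and coregularity indices, which locate the banks, are
\begin{align*}
\reg^k\sF&=\inf\{m\mid H^j\sF(m-j)=0\text{ for all }j>k\},\\
\coreg^k\sF&=\sup\{m\mid H^j\sF(m-j)=0\text{ for all }j<n-k\}.
\end{align*}

\subsection{The Height of a Waterfall}

Tensoring $\sF(t)$ with the exact Koszul complex, whose terms are $\Lambda^kW\otimes\sO(-k)$, gives the \emph{Koszul spectral sequence} of $\sF(t)$:
$$
E_1^{-k,i}=\Lambda^kW\otimes H^i\sF(t-k),\qquad
E_2^{-k,i}=\Tor^S_k(H^i_*\sF,\KK)_t .
$$
It converges to zero. In the cohomology table, the differential $d_j\colon E_j^{-k,i}\to E_j^{-k+j,\,i-j+1}$ moves one column to the right and $j-1$ rows down. For general bundles all of $d_1,\dots,d_{n+1}$ can be nonzero. Our first main result replaces $n+1$ by the rank.

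\begin{theorem}\label{degeneration}
If $t$ is not a critical twist of $\sF$, then the Koszul spectral sequence of $\sF(t)$ has $E_{r+1}=0$. In particular, for every $i$,
$$
(*)\qquad h^i\sF(t)\ \le\ \sum_{j=1}^{r}\binom{n+1}{j}\,h^{i+j-1}\sF(t-j).
$$
\end{theorem}

Thus a nonzero entry at a noncritical twist is fed by a nonzero entry in the preceding column, at most $r-1$ rows higher. Serre duality gives a similar statement for the following column.

Let $h\in H^1(\Omega^1)$ be the first Chern class of $\sO(1)$. Theorem~\ref{degeneration} will follow from our second main result, which holds for every bundle.

\begin{theorem}\label{annihilation}
For all $p$ and $q$, multiplication by the top Chern class
$$
c_r(\sF)\,h^r\colon\ H^q(\sF\otimes\Omega^p)\longrightarrow H^{q+r}(\sF\otimes\Omega^{p+r})
$$
is the zero map.
\end{theorem}

The proofs are in \S\ref{sec:annihilation} and \S\ref{sec:degeneration}. In \S\ref{sec:banks} we draw the consequences for the banks.

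\begin{example}\label{examples}
Suppose that $\KK=\mathbb C$. The Horrocks--Mumford bundle on $\PP^4$ has rank two, $c_1=-1$ and $c_2=4$. Its table, taken from \cite{ES2}, is:
\begin{verbatim}
4: 100 35  4  .  . . .  .  .  .   .
3:   .  2 10 10  5 . .  .  .  .   .
2:   .  .  .  .  . 2 .  .  .  .   .
1:   .  .  .  .  . . 5 10 10  2   .
0:   .  .  .  .  . . .  .  4 35 100
    -5 -4 -3 -2 -1 0 1  2  3  4   5
\end{verbatim}
The river descends one row at a time. For $t=0$ the nonzero terms of $E_1$ are
$$
\Lambda^5W\otimes H^3\sF(-5),\quad \Lambda^4W\otimes H^3\sF(-4),\quad
\Lambda^2W\otimes H^2\sF(-2),\quad H^1\sF,
$$
of dimensions $10,25,20,5$. Theorem~\ref{degeneration} says that $d_1$ and $d_2$ make them into an exact sequence.

The null correlation bundle $\sN$ on $\PP^n$, for odd $n\geq 3$, has rank $r=n-1$. It has no critical twist, since $c_r(\sN(t))=t^{r}+t^{r-2}+\cdots+1$. Its only intermediate cohomology groups are $H^1\sN(-1)$ and $H^{n-1}\sN(-n)$, and for $t=-1$ the first of these can be hit only by $d_r$. So $E_r\ne0$, and the page $r+1$ in Theorem~\ref{degeneration} cannot be lowered.

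Some hypothesis on $t$ is needed: if $\sF(t)$ has $\sO$ as a summand, then $d_{n+1}\ne0$. Finally, the table of $\Omega^1$ violates the inequality $(*)$ with $i=1$, $t=0$ and any $r<n$. So these inequalities do not follow from Boij--S\"oderberg theory.
\end{example}

\section{The Atiyah Class}\label{sec:atiyah}

Let $X$ be a smooth projective variety over $\KK$, and let $D(X)$ be its bounded derived category of coherent sheaves. For objects $A,B$ of $D(X)$ we write
$$
\Hom^{(p)}(A,B)=\Hom_{D(X)}\bigl(A,\ B\otimes\Omega^p_X[p]\bigr).
$$
The wedge product defines an associative composition
$$
\Hom^{(p')}(B,C)\times\Hom^{(p)}(A,B)\to\Hom^{(p+p')}(A,C).
$$
The product on $\bigoplus_p\Omega^p_X[p]$ is commutative, because the signs from the forms cancel those from the shifts. So the ring $\bigoplus_pH^p(\Omega^p_X)$ acts on these groups as a ring of central scalars.

Every object has an \emph{Atiyah class} $a_A\in\Hom^{(1)}(A,A)$; see \cite{At} and \cite[\S10.1]{HL}. We use the following standard properties.
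\begin{enumerate}
\item[(A1)] If $f\colon A\to B$ is a morphism in $D(X)$, then $a_Bf=fa_A$.
\item[(A2)] For a line bundle $\sL$ we have $a_\sL=c_1(\sL)$; this fixes our sign convention. For a direct sum $A$ of shifts of $\sO_X$ we have $a_A=0$.
\item[(A3)] Atiyah classes of vector bundles are compatible with pullback.
\end{enumerate}

We also use the projective bundle formula. If $\pi\colon Y\to X$ is a projective bundle of relative dimension $s$, then
$$
R\pi_*\Omega^p_Y\cong\bigoplus_{i=0}^{s}\Omega_X^{p-i}[-i],
$$
and the pullback of forms is the inclusion of the summand with $i=0$. This formula yields Chern classes in $\bigoplus_pH^p(\Omega^p_X)$ that commute with pullback and satisfy the Whitney formula \cite{Gr}. Since the Grothendieck group of $\PP^n$ is generated by line bundles, the $i$-th such class of $\sF$ is $c_i(\sF)h^i$.

Over $\mathbb C$ the next proposition is the usual Cayley--Hamilton theorem, applied to a curvature matrix. Here is a proof that works over any field.

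\begin{proposition}\label{CH}
In $\Hom^{(r)}(\sF,\sF)$ we have
$$
\sum_{i=0}^r(-1)^ic_i(\sF)\,h^i\,a_\sF^{\,r-i}=0 .
$$
\end{proposition}

\begin{proof}
Let $\pi\colon Y\to\PP^n$ be the flag bundle of $\sF$, which is a tower of projective bundles. By the projective bundle formula and the projection formula, the pullback
$$
\Hom^{(r)}(\sF,\sF)\to\Hom^{(r)}(\pi^*\sF,\pi^*\sF)
$$
is injective. By (A3) and the Whitney formula it is therefore enough to prove the following. If a bundle $\sG$ on $Y$ has a filtration whose factors are line bundles, with first Chern classes $x_1,\dots,x_r$, then $\prod_i(a_\sG-x_i)=0$.

We use induction on $r$. The case $r=1$ is (A2). In general, let
$$
0\to\sL\xrightarrow{\ u\ }\sG\xrightarrow{\ v\ }\sG'\to0
$$
be the first step of the filtration, with $c_1(\sL)=x_1$. By (A1) and (A2) we have $(a_\sG-x_1)u=0$. Hence $a_\sG-x_1=\psi v$ for some $\psi\in\Hom^{(1)}(\sG',\sG)$. Set $Q(T)=\prod_{i\ge2}(T-x_i)$. Then (A1) and the induction hypothesis give
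$$
(a_\sG-x_1)\,Q(a_\sG)=\psi\,v\,Q(a_\sG)=\psi\,Q(a_{\sG'})\,v=0,
$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{annihilation}}\label{sec:annihilation}

A class in $H^q\sF$ is a morphism $\sO[-q]\to\sF$, so it is killed by $a_\sF$, by (A1) and (A2). With Proposition~\ref{CH} this proves the theorem for $p=0$. A class with values in $\Omega^p$, for $p>0$, is not covered by (A1). We handle it by comparing it with a dual class inside a single Beilinson decomposition.

\begin{lemma}\label{sandwich}
Let $A$ be an object of $D(\PP^n)$, let $m$ be an integer, and let $p,p'\ge0$ satisfy $p+p'\le n$. If
$$
\xi\in\Hom^{(p)}(\sO[m],A)\quad\text{and}\quad\eta\in\Hom^{(p')}(A,\sO[m]),
$$
then $\eta\,a_A^{\,i}\,\xi=0$ for every $i\ge1$.
\end{lemma}

\begin{proof}
The Koszul complex gives a right resolution of $\Omega^s$ by sums of the bundles $\sO(-s),\dots,\sO$. Since $\sO(-1),\dots,\sO(-n)$ have no cohomology, it follows that
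\begin{equation}\label{bott}
H^*(\Omega^s(-d))=0\qquad\text{for }1\le d\le n-s.
\end{equation}

By Beilinson's theorem \cite{Be}, the line bundles $\sO(p-n),\dots,\sO(p)$ form a full exceptional collection. So there are exact triangles
$$
B\xrightarrow{\ u\ }A\longrightarrow A_-,\qquad
A_+\longrightarrow B\xrightarrow{\ v\ }A_0
$$
with the following properties: $A_-$ lies in the triangulated subcategory generated by the $\sO(-d)$ with $1\le d\le n-p$; $A_+$ lies in the one generated by the $\sO(d)$ with $1\le d\le p$; and $A_0$ is a direct sum of shifts of $\sO$.

By \eqref{bott} with $s=p$ we have $\Hom^{(p)}(\sO[m],A_-)=0$. Hence $\xi=u\xi'$ for some $\xi'\in\Hom^{(p)}(\sO[m],B)$.

Since $p\le n-p'$, we may also apply \eqref{bott} with $s=p'$ and $1\le d\le p$. This gives $\Hom^{(p')}(A_+,\sO[m])=0$. Hence $\eta u=\eta'v$ for some $\eta'\in\Hom^{(p')}(A_0,\sO[m])$.

Both $u$ and $v$ are morphisms in $D(\PP^n)$, so (A1) yields
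$$
\eta\,a_A^{\,i}\,\xi=\eta\,u\,a_B^{\,i}\,\xi'=\eta'\,v\,a_B^{\,i}\,\xi'=\eta'\,a_{A_0}^{\,i}\,v\,\xi'.
$$
This is zero by (A2).
\end{proof}

To prove Theorem~\ref{annihilation} we may assume that $p\ge0$ and $p+r\le n$, since otherwise the source or the target is zero. Set $p'=n-p-r$ and $m=p-q$. Then
\begin{align*}
H^q(\sF\otimes\Omega^p)&=\Hom^{(p)}(\sO[m],\sF),\\
H^{n-q-r}(\sF^*\otimes\Omega^{p'})&=\Hom^{(p')}(\sF,\sO[m]).
\end{align*}
Take $\xi$ in the first group and $\eta$ in the second. Compose the identity of Proposition~\ref{CH} with $\xi$ on the right and with $\eta$ on the left. By Lemma~\ref{sandwich} every term containing a positive power of $a_\sF$ disappears, and what remains is
$$
\eta\cdot\bigl(c_r(\sF)\,h^r\,\xi\bigr)=0\qquad\text{in }H^n(\Omega^n).
$$
Up to sign, the left side is the value of the Serre duality pairing
$$
H^{n-q-r}(\sF^*\otimes\Omega^{p'})\times H^{q+r}(\sF\otimes\Omega^{p+r})\to H^n(\Omega^n)
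$$
on $\eta$ and $c_r(\sF)h^r\xi$. This pairing is perfect and $\eta$ was arbitrary, so $c_r(\sF)h^r\xi=0$. \qed

\section{Proof of Theorem~\ref{degeneration}}\label{sec:degeneration}

Replacing $\sF$ by $\sF(t)$, we may assume that $t=0$, so that $c_r(\sF)$ is invertible in $\KK$. The Koszul complex breaks into the short exact sequences
\begin{equation}\label{koszul}
0\to\Omega^k\to\Lambda^kW\otimes\sO(-k)\to\Omega^{k-1}\to0,\qquad 0\le k\le n+1,
\end{equation}
where $\Omega^{-1}=\Omega^{n+1}=0$. Tensor them with $\sF$ and take cohomology. The long exact sequences form an exact couple with
$$
D_1=\bigoplus_{p,q}H^q(\sF\otimes\Omega^p),\qquad
E_1=\bigoplus_{k,i}\Lambda^kW\otimes H^i\sF(-k),
$$
in which the map $\delta\colon D_1\to D_1$ is the connecting homomorphism. This is the exact couple of the Koszul spectral sequence, because the part of the Koszul complex in degrees $\ge-k$ is quasi-isomorphic to $\Omega^k[k]$.

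On each summand of $D_1$, the map $\delta$ is multiplication by $\pm h$. To see this, let $x_0,\dots,x_n$ be a basis of $W$. On the open set $x_\alpha\ne0$, the sequence \eqref{koszul} is split by the wedge product with the section $s_\alpha=x_\alpha\otimes x_\alpha^{-1}$ of $W\otimes\sO(-1)$. The differences $s_\alpha-s_\beta=d\log(x_\alpha/x_\beta)$ form a cocycle representing $\pm h$.

Theorem~\ref{annihilation} now gives $\delta^r=0$. The $r$-th derived couple therefore has $D_{r+1}=\delta^rD_1=0$, and its exactness forces $E_{r+1}=0$.

For the inequality, note that no differential leaves the position $(0,i)$. Hence $h^i\sF$ is the sum of the ranks of the differentials $d_1,\dots,d_r$ that arrive there. The source of $d_j$ is a subquotient of $\Lambda^jW\otimes H^{i+j-1}\sF(-j)$, and $(*)$ follows. \qed

\section{Steep Banks}\label{sec:banks}

A steep place in a bank of the river is a run of equal regularity or coregularity indices. Theorem~\ref{degeneration} shows that every long run uses up a critical twist.

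\begin{corollary}\label{runs}
The number of integers that occur $r$ or more times in the sequence $\reg^0\sF,\dots,\reg^{n-1}\sF$ is at most the number of critical twists of $\sF$. The same holds for the coregularity indices.
\end{corollary}

\begin{proof}
Serre duality gives $\reg^k\sF=-\coreg^k\sF^*-1$, and the critical twists of $\sF^*$ are the negatives of those of $\sF$. So it suffices to treat the coregularity.

No column of the table is zero: if column $m$ were zero, then $\sF$ would be $m$-regular, and $\sF(m)$ would be globally generated and have no sections. Let $\low(m)$ be the lowest row in which column $m$ has a nonzero entry. This function equals $n$ for $m\ll0$ and $0$ for $m\gg0$, and it is nonincreasing by \cite[Proposition 3.3]{ES2}. The index $\coreg^k\sF$ is the largest $m$ with $\low(m)\ge n-k$. So an integer $m$ occurs exactly $\low(m)-\low(m+1)$ times among the coregularity indices.

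Set $i=\low(m+1)$ and $t_m=m+1-i$, so that $H^i\sF(t_m)\ne0$. If $t_m$ is not critical, then $(*)$ gives a nonzero entry of column $m$ in one of the rows $i,\dots,i+r-1$. Thus
\begin{equation}\label{step}
\low(m)-\low(m+1)\le r-1 .
\end{equation}
Since $t_m$ is a strictly increasing function of $m$, distinct failures of \eqref{step} give distinct critical twists.
\end{proof}

\begin{corollary}\label{width}
Suppose that $\sF$ has no critical twist. Then
$$
\reg^k\sF>\reg^{k+r-1}\sF\quad\text{and}\quad\coreg^k\sF<\coreg^{k+r-1}\sF
\qquad\text{for }0\le k\le n-r,
$$
and
$$
n-k\le(r-1)\,(\reg^k\sF-\coreg^0\sF)\qquad\text{for }0\le k\le n-1 .
$$
In particular, a stable bundle of rank two in characteristic zero has
$$
\reg^0\sF>\reg^1\sF>\cdots>\reg^{n-1}\sF .
$$
\end{corollary}

\begin{proof}
The strict inequalities follow from Corollary~\ref{runs}. For the remaining one, note that $\low(\coreg^0\sF)=n$ and $\low(\reg^k\sF)\le k$. Now add up the inequalities \eqref{step} between these two columns.
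\end{proof}

\noindent{\bf Remark:} For a $0$-regular bundle, the numbers $-\reg^k\sF$ are the rows of the smallest Young diagram in the Boij--S\"oderberg decomposition \cite[\S\S2 and 5]{ES2}. So in the absence of critical twists this diagram cannot have $r$ equal rows. Corollary~\ref{width} also applies to the unobstructed bundles of \cite[\S6]{ES2}, which satisfy $\reg^1\sF-\coreg^0\sF\le3$. Such a bundle either has a critical twist or has rank at least $(n+2)/3$.

\section{Syzygies of Bundles of Rank Two}\label{sec:two}

In this section $r=2$. We write $H^i=H^i_*\sF$ and $\Tor_k(M)=\Tor^S_k(M,\KK)$, and we set $\beta_{k,t}(M)=\dim\Tor_k(M)_t$. Theorem~\ref{degeneration} says that $E_3=0$, and this is the following statement.

\begin{corollary}\label{exact}
If $t$ is not a critical twist, then the sequences
$$
\cdots\to\Tor_{k+2}(H^{i+1})_t\xrightarrow{\ d_2\ }\Tor_k(H^i)_t\xrightarrow{\ d_2\ }\Tor_{k-2}(H^{i-1})_t\to\cdots
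$$
are exact. In particular,
$$
\beta_{k,t}(H^0)=\beta_{k+2,t}(H^1)-\beta_{k+4,t}(H^2)+\beta_{k+6,t}(H^3)-\cdots .
$$
\end{corollary}

So for a stable bundle in characteristic zero, the Betti table of the module of sections is determined by those of the finite length modules $H^i$ with $1\le i\le(n+1)/2$.

The corollary has a concrete meaning in terms of the monads of Horrocks \cite{Ho}. Let $C$ be the \v Cech complex of $\bigoplus_t\sF(t)$, a complex of graded $S$-modules with cohomology $H^0,\dots,H^n$. For $0\le i\le n-1$ the truncation $\tau_{\le i}C$ has finitely generated cohomology. It is therefore quasi-isomorphic to a finite minimal graded free complex
$$
P_i:\quad\cdots\to P_i^{\,i-1}\to P_i^{\,i}\to0 .
$$
The sheafification of each $P_i$ is a monad for $\sF$, and $P_0$ is the minimal resolution of $H^0$. For $1\le i\le n-1$ there is an exact triangle $P_{i-1}\to P_i\to H^i[-i]$. So the mapping cone of $P_{i-1}\to P_i$ is, after a shift, a free resolution of $H^i$. For bundles of higher rank this resolution can be far from minimal.

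\begin{theorem}\label{rao}
Let $\sF$ be a bundle of rank two with no critical twist, for example a stable bundle in characteristic zero. For $1\le i\le n-1$ the mapping cone of $P_{i-1}\to P_i$ is minimal. Thus the $k$-th term of the minimal free resolution of $H^i_*\sF$ is
$$
P_i^{\,i-k}\oplus P_{i-1}^{\,i-k+1}.
$$
\end{theorem}

\begin{proof}
Let $K$ be the Koszul resolution of $\KK$ over $S$. The direct sum over $t$ of the Koszul spectral sequences is the spectral sequence of the double complex $K\otimes C$, filtered by the degree in $K$.

Fix $0\le i\le n-1$, and compare this with the spectral sequence of the subcomplex $K\otimes\tau_{\le i}C$. The second page of the latter consists of the terms $\Tor_k(H^j)$ with $j\le i$, and has the same differential $d_2$. By Corollary~\ref{exact}, its third page vanishes in the rows $j<i$. In row $i$ it consists of the spaces
$$
Z^i_k=\ker\bigl(d_2\colon\Tor_k(H^i)\to\Tor_{k-2}(H^{i-1})\bigr).
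$$
There are no further differentials. The abutment is the cohomology of $P_i\otimes\KK$, and this complex has zero differential. So $Z^i_k\cong P_i^{\,i-k}\otimes\KK$ as graded vector spaces.

For $i\ge1$, Corollary~\ref{exact} also gives the exact sequence
$$
0\to Z^i_k\to\Tor_k(H^i)\to Z^{i-1}_{k-2}\to0 .
$$
Hence $\Tor_k(H^i)\cong(P_i^{\,i-k}\oplus P_{i-1}^{\,i-k+1})\otimes\KK$. The free module on the right is the $k$-th term of the resolution given by the mapping cone. A graded free resolution whose ranks equal the Betti numbers is minimal.
\end{proof}

\begin{example}
On $\PP^3$ the complex $P_1$ is the usual three-term Horrocks monad. With $i=1$, Theorem~\ref{rao} says that the minimal resolution of $H^1_*\sF$ is
$$
0\to P_0^{-2}\to P_0^{-1}\to P_0^{0}\oplus P_1^{-1}\to P_1^{0}\to P_1^{1}.
$$
This is the structure found by Rao \cite{Rao}; see also Decker \cite{De}.
\end{example}

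Our method gives no degeneration at a critical twist, where Theorem~\ref{annihilation} is empty. We do not know whether Corollary~\ref{exact} holds at every twist of every indecomposable bundle of rank two.

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, Complex analytic connections in fibre bundles, \emph{Trans. Amer. Math. Soc.} 85 (1957), 181--207.

\bibitem{Ba} W. Barth, Some properties of stable rank-2 vector bundles on $\PP_n$, \emph{Math. Ann.} 226 (1977), 125--150.

\bibitem{Be} A.~A. Beilinson, Coherent sheaves on $\PP^n$ and problems of linear algebra, \emph{Funct. Anal. Appl.} 12 (1978), 214--216.

\bibitem{CV} L. Chiantini and P. Valabrega, Subcanonical curves and complete intersections in projective 3-space, \emph{Ann. Mat. Pura Appl.} 138 (1984), 309--330.

\bibitem{De} W. Decker, Monads and cohomology modules of rank 2 vector bundles, \emph{Compositio Math.} 76 (1990), 7--17.

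\bibitem{ES1} D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} 22 (2009), 859--888.

\bibitem{ES2} D. Eisenbud and F.-O. Schreyer, The banks of the cohomology river, \emph{Kyoto J. Math.} 53 (2013), 131--144.

\bibitem{EG} E.~G. Evans and P. Griffith, The syzygy problem, \emph{Ann. of Math.} 114 (1981), 323--333.

\bibitem{Gr} A. Grothendieck, La th\'eorie des classes de Chern, \emph{Bull. Soc. Math. France} 86 (1958), 137--154.

\bibitem{Ha} R. Hartshorne, Algebraic vector bundles on projective spaces: a problem list, \emph{Topology} 18 (1979), 117--128.

\bibitem{Ho} G. Horrocks, Vector bundles on the punctured spectrum of a local ring, \emph{Proc. London Math. Soc.} 14 (1964), 689--713.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

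\bibitem{MR} F. Malaspina and A.~P. Rao, Rank two bundles on $\PP^n$ with isolated cohomology, arXiv:2202.00304.

\bibitem{KPR} N. Mohan Kumar, C. Peterson and A.~P. Rao, Monads on projective spaces, \emph{Manuscripta Math.} 112 (2003), 183--189.

\bibitem{Rao} A.~P. Rao, A note on cohomology modules of rank two bundles, \emph{J. Algebra} 86 (1984), 23--34.

\end{thebibliography}

\end{document}
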